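\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Lagrangian Multiforms of Every Degree and a Variational Principle for Hyper-K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the hyper-K\"ahler equations in any dimension $4k$, which are overdetermined for $k\geq2$, obey a variational principle. Their solutions, with any number of higher flows, are exactly the leading components of the critical points of an explicit Lagrangian $(2k+2)$-form. The same is proved for the generalized self-dual Yang--Mills hierarchies, which gives nonlinear Lagrangian multiforms of every degree $d\geq4$. The case $d=4$ consists of the hierarchies of self-dual gravity and self-dual Yang--Mills theory. All these forms are closed at their critical points. They are non-trivial, since they induce a non-zero symplectic pairing on linearized solutions, and we show that no form of lower degree does so.
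\end{abstract}

\section{Introduction}

The two basic integrable systems in four dimensions, the self-dual Yang--Mills and Einstein equations, are both variational. Each can be reduced to one second order equation with a cubic Lagrangian \cite{LM,Parkes,Plebanski,DM}, and actions of this kind have been traced to holomorphic Chern--Simons theory on twistor space \cite{MasonWolf,BS,CCST}. Each equation is also the smallest member of a two-parameter family of integrable systems. One parameter adds commuting flows. The other raises the dimension, and leads to Ward's gauge field equations \cite{Ward,MW} and to hyper-K\"ahler metrics in dimension $4k$ \cite{Takasaki}. These larger systems are overdetermined. A hyper-K\"ahler metric, for example, is given by one function subject to $k(2k-1)$ equations, while a Lagrangian density for that function has a single Euler--Lagrange equation. One can always introduce multipliers or add up the squares of the equations, but these devices work for any system and say nothing about this one.\\

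\noindent The Lagrangian multiforms of Lobb and Nijhoff \cite{LN} are designed for compatible overdetermined systems. The density is replaced by a $d$-form, whose action must be critical on all $d$-dimensional submanifolds at once. Many 2-forms are known for hierarchies in $1+1$ dimensions, see e.g.\ \cite{SV,SNC}. There are 3-forms for the KP hierarchy \cite{SNCKP} and the Darboux system \cite{Nijhoff}, the latter with a Chern--Simons interpretation \cite{FNR}. Multiforms can also be built from a given Lagrangian and its variational symmetries \cite{SNCsym,PV}. For the heavenly equations, Ferapontov and Vermeeren \cite{FV} found 2-forms which govern their hydrodynamic reductions. To our knowledge, no multiform of degree greater than three has been given for a nonlinear integrable hierarchy, and no local variational principle, other than the devices above, has been given for hyper-K\"ahler metrics in dimension eight or more.\\

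\noindent Both problems are solved here. Theorem \ref{thm:YM} gives a multiform of each degree $d\geq4$, and Theorem \ref{thm:HK} treats hyper-K\"ahler metrics. Theorem \ref{thm:pairing} shows that these forms are non-trivial and that their degrees are forced. Three ingredients come from earlier work. The use of eigenfunctions of the Lax operators as fields is due to Zakharov and Mikhailov \cite{ZM}, and was carried over to multiforms in \cite{SNC}. The description of the hierarchies by formal series is Takasaki's \cite{Takasaki,TakasakiYM}. The exterior derivatives are computed with the transgression formula of Chern and Simons \cite{CS}.

\section{Multiforms and Self-Duality Equations}

\subsection{Lagrangian $d$-Forms}

Let $U\subset\R^N$ be an open box. We consider forms on $U$ whose coefficients are polynomials in the coordinates and in finitely many derivatives of some smooth fields. The exterior derivative $\dd$ acts by total derivatives, and $\delta$ denotes the first variation with respect to the fields.

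Let $\LL$ be such a form, of degree $d<N$. A field is \textbf{critical} if $\delta\int_\sigma\LL=0$ for every compact oriented $d$-dimensional submanifold $\sigma\subset U$ and every variation vanishing near $\partial\sigma$. This is equivalent \cite{SV,SNC} to
\begin{equation}\label{eq:EL}
\delta\,\dd\LL=0\quad\text{for all variations.}
\end{equation}
Indeed, \eqref{eq:EL} follows from Stokes' theorem when $\sigma$ runs over the boundaries of small $(d+1)$-balls. For the converse, a partition of unity reduces us to variations supported in a small $N$-ball disjoint from $\partial\sigma$. Then $\delta\LL$ is closed and compactly supported, of degree less than $N$. It therefore has a primitive supported in the same ball, and its integral over $\sigma$ vanishes.

Since the jet of a variation at a point is arbitrary, \eqref{eq:EL} says that all partial derivatives of the coefficients of $\dd\LL$ with respect to the jet variables vanish. A Lagrangian multiform is also required to satisfy the \textbf{closure relation} $\dd\LL=0$ on critical fields.

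\subsection{The Self-Duality Hierarchies}

Fix integers $q\geq2$ and $m\geq1$ with $qm\geq3$. Take coordinates $x^{A,i}$, where $1\leq A\leq q$ and $0\leq i\leq m$. Thus $N=q(m+1)$, and our forms will have degree $d=q+2<N$. We write
\[
\partial_{A,i}=\frac{\partial}{\partial x^{A,i}},\qquad y^A=x^{A,0},\qquad \partial_A=\partial_{A,0},
\]
and we call the $qm$ coordinates with $i\geq1$ the \textbf{times}. Repeated capital indices are summed. The equations to be studied are
\begin{equation}\label{eq:H}
\partial_{A,i}\partial_{B,j+1}\Phi-\partial_{A,i+1}\partial_{B,j}\Phi=[\partial_{A,i}\Phi,\partial_{B,j}\Phi],\qquad 0\leq i,j\leq m-1,
\end{equation}
with one of two brackets.

\begin{description}
\item[The Yang--Mills case.] The field $\Phi$ takes values in a non-zero matrix Lie algebra $\mathfrak g$ on which $\tr(XY)$ is non-degenerate, and the bracket is the commutator. Then \eqref{eq:H} is the generalized self-dual Yang--Mills hierarchy in potential form \cite{Ward,MW}.
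\item[The hyper-K\"ahler case.] Here $q=2k$, the field $\Phi$ is a scalar, and the bracket is
\[
\{f,g\}=\sum_{n=1}^k\big(\partial_{2n-1}f\,\partial_{2n}g-\partial_{2n}f\,\partial_{2n-1}g\big).
\]
Then \eqref{eq:H} is the hyper-K\"ahler hierarchy \cite{Takasaki,DM}.
\end{description}

\noindent The excluded case $q=2$, $m=1$ is that of the single equations in four dimensions. For $m=1$ the hyper-K\"ahler case is the second heavenly system in dimension $4k$. Every holomorphic solution of it defines a complex hyper-K\"ahler metric, and every such metric arises locally in this way \cite{Takasaki}, \cite[\S2]{DMoy}. Riemannian hyper-K\"ahler metrics are real analytic, so they are included by complexification. We write for smooth real fields. The rest of this section holds without change for holomorphic fields on a polydisc, with \eqref{eq:EL} as the definition of criticality.\\

\noindent We use formal Laurent series in $\lambda^{-1}$, and $\dd$ does not act on $\lambda$. For such a series $F$, we denote by $F_+$ the polynomial part, by $F_-=F-F_+$ the remainder, and by $F_r$ the coefficient of $\lambda^{-r}$. We put $\Res F=F_1$ and
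\begin{equation}
Z^A=\sum_{i=0}^m\lambda^ix^{A,i},\qquad \Sigma=\dd Z^1\wedge\dots\wedge\dd Z^q .
\end{equation}
In both cases the fields of the variational problem are the coefficients of a series
\begin{equation}
S=\sum_{r\geq1}S_r\lambda^{-r},
\end{equation}
with the same values as $\Phi$. Only finitely many $S_r$ will occur in $\LL$.

\subsection{The Lax Operators}

Extend the Lie algebra of functions on $U$, with either bracket, by the derivations $\partial_{A,i}$, so that $[\partial_{A,i},f]=\partial_{A,i}f$. For $0\leq i\leq m-1$ let
\begin{equation}
D_{A,i}=\partial_{A,i+1}-\lambda\partial_{A,i},\qquad V_{A,i}=D_{A,i}+\partial_{A,i}\Phi .
\end{equation}
Equations \eqref{eq:H} say precisely that the $V_{A,i}$ commute. For a series $f=O(\lambda^{-1})$, define the 1-form
\begin{equation}
J[f]=\sum_{n\geq0}\frac{(\ad f)^n\,\dd f}{(n+1)!},\qquad\text{so that}\qquad e^{\ad f}\partial_{A,i}=\partial_{A,i}-J[f](\partial_{A,i}).
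\end{equation}
We need the following version of the standard dressing argument \cite{TakasakiYM,Takasaki}.

\begin{lemma}\label{lem:dress}
If $\Phi$ solves \eqref{eq:H} on $U$, there is a series $f=\Phi\lambda^{-1}+O(\lambda^{-2})$ with $e^{\ad f}D_{A,i}=V_{A,i}$ for all $A$ and $i$. It satisfies
\begin{equation}\label{eq:shift}
J[f]_r(\partial_{A,i})=J[f]_{r+i}(\partial_A),\qquad r\geq1,\quad0\leq i\leq m .
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{-\ad(\Phi/\lambda)}V_{A,i}=D_{A,i}+O(\lambda^{-1})$. Suppose that the $V_{A,i}$ have been conjugated to $D_{A,i}+\lambda^{-n}c_{A,i}+O(\lambda^{-n-1})$ with $n\geq1$. These operators commute, and the coefficient of $\lambda^{1-n}$ in their commutators gives $\partial_{A,i}c_{B,j}=\partial_{B,j}c_{A,i}$. By the Poincar\'e lemma, with the $x^{A,m}$ as parameters, $c_{A,i}=\partial_{A,i}h$ for some $h$. Applying $e^{-\ad(\lambda^{-n-1}h)}$ removes the term of order $\lambda^{-n}$.

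The Baker--Campbell--Hausdorff formula combines the successive conjugations into a single $e^{-\ad f}$ with $f_1=\Phi$. Now $J[f](D_{A,i})=-\partial_{A,i}\Phi$ does not depend on $\lambda$. Hence $J[f]_r(\partial_{A,i+1})=J[f]_{r+1}(\partial_{A,i})$ for $r\geq1$, and iteration gives \eqref{eq:shift}.
\end{proof}

\subsection{A Multiform for the Yang--Mills Hierarchies}

For an arbitrary $\mathfrak g$-valued $S$, let $\Psi=e^S$ and $J=\dd\Psi\,\Psi^{-1}=J[S]$, so that $\dd J=J\wedge J$. Define 1-forms $a$ and $\alpha$ by
\begin{equation}\label{eq:split}
J-J(\partial_A)\,\dd Z^A=a+\alpha,\qquad a=a_+,\qquad\alpha=\alpha_- .
\end{equation}
Both contain only differentials of times. Explicitly,
\begin{equation}\label{eq:aalpha}
a=-\big(J(\partial_A)\,\dd Z^A\big)_+,\qquad \alpha_r(\partial_{A,i})=J_r(\partial_{A,i})-J_{r+i}(\partial_A).
\end{equation}
The equation $\alpha=0$ is thus the linear problem $V_{A,i}\Psi=0$ with $\Phi=S_1$. We introduce the $(q+2)$-form
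\begin{equation}\label{eq:LYM}
\LL=\Res\Big[\big(\tr(J\wedge a)-\Gamma\big)\wedge\Sigma\Big],\qquad
\Gamma=\int_0^1\tr\big(S\,J[\tau S]\wedge J[\tau S]\big)\,\dd\tau .
\end{equation}

\begin{theorem}\label{thm:YM}
The form \eqref{eq:LYM} has the following properties.
\begin{enumerate}
\item[(a)] If $\alpha=0$, then $S$ is critical.
\item[(b)] If $S$ is critical, then $\alpha_1=\dots=\alpha_m=0$ and $\dd\LL=0$.
\item[(c)] A function $\Phi$ on $U$ solves \eqref{eq:H} if and only if $\Phi=S_1$ for some critical $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is shown in Appendix \ref{ap:d} that, for arbitrary $S$,
\begin{equation}\label{eq:dLYM}
\dd\LL=\Res\Big[\tr\Big(\alpha\wedge\dd\alpha-2J\wedge\alpha\wedge\alpha+\tfrac23\,\alpha\wedge\alpha\wedge\alpha\Big)\wedge\Sigma\Big].
\end{equation}
Every term is at least quadratic in $\alpha$, which proves (a).\\

\noindent For (b) we use induction. Let $S$ be critical, let $1\leq r\leq m$, and suppose that $\alpha=O(\lambda^{-r})$ on $U$, which is automatic for $r=1$. Put $l=m-r+1\geq1$. Choose a point $x_0$, a time $t$, an index $B$ and an element $X\in\mathfrak g$, and take
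\begin{equation}\label{eq:var}
\delta S=\lambda^{-l}(t-t_0)(y^B-y^B_0)\,X ,
\end{equation}
where $t_0$ and $y_0^B$ are the values at $x_0$. Both $\delta S$ and $\dd\delta S$ vanish at $x_0$. Hence $\delta J$, $\delta\alpha$ and $\delta(\dd J)=\delta(J\wedge J)$ vanish there, while
\[
\dd\big(\delta J(\partial_A)\big)=\delta_A^B\,\lambda^{-l}\big(X+O(\lambda^{-1})\big)\,\dd t\qquad\text{at }x_0 .
\]
As $\dd Z^A\wedge\Sigma=0$, equation \eqref{eq:split} gives $\delta(\dd\alpha)\wedge\Sigma=-\delta(\dd a)\wedge\Sigma$ at $x_0$. By \eqref{eq:aalpha},
\[
-\delta(\dd a)=\lambda^{r-1}X\,\dd t\wedge\dd x^{B,m}+O(\lambda^{r-2})\qquad\text{at }x_0,
\]
and this 2-form contains only differentials of times, because $l\geq1$. Only the first term of \eqref{eq:dLYM} contributes to $\delta\dd\LL$ at $x_0$. The components of \eqref{eq:EL} that contain $\dd y^1\wedge\dots\wedge\dd y^q$ therefore give $\tr(X\alpha_r)\wedge\dd t\wedge\dd x^{B,m}=0$. Since $X$ and $x_0$ are arbitrary,
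\begin{equation}\label{eq:key}
\alpha_r\wedge\dd t\wedge\dd x^{B,m}=0\qquad\text{for all times $t$ and all $B$.}
\end{equation}
Let $t'$ be any time. Because $q\geq2$ and $qm\geq3$, we can choose $B$ and $t$ so that $t'$, $t$ and $x^{B,m}$ are distinct. Then \eqref{eq:key} shows that the coefficient of $\dd t'$ in $\alpha_r$ vanishes. So $\alpha_r=0$, and the induction is complete.

To prove closure, give $\lambda$ weight $1$, give $S_r$ weight $r$, and give $x^{A,i}$ and $\dd x^{A,i}$ weight $-i$. All the series in \eqref{eq:dLYM} then have weight zero. Each coefficient of $\dd\LL$ is thus a weighted homogeneous polynomial of positive weight in the jet variables alone. At a critical field its partial derivatives vanish, so it vanishes by Euler's identity.\\

\noindent For (c), let $S$ be critical and put $\Phi=S_1$. Then $J_1=\dd\Phi$, and $\alpha_1=0$ gives $J_{i+1}(\partial_A)=\partial_{A,i}\Phi$ for $i\leq m$. It follows that
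\[
J_2(\partial_{A,i})=J_{i+2}(\partial_A)=\partial_{A,i+1}\Phi,\qquad0\leq i\leq m-1 .
\]
The first equality is trivial for $i=0$. If $i\geq1$, then $m\geq2$ and it follows from $\alpha_2=0$. Evaluating $\dd J_2=J_1\wedge J_1$ on $\partial_{A,i}$ and $\partial_{B,j}$ now gives \eqref{eq:H}.

Conversely, if $\Phi$ solves \eqref{eq:H}, take $S=f$ from Lemma \ref{lem:dress}. Then $\alpha=0$ by \eqref{eq:shift} and \eqref{eq:aalpha}, and $S$ is critical by (a).
\end{proof}

\subsection{A Multiform for Hyper-K\"ahler Metrics}

Now let $q=2k$ and let $S$ be a scalar. For vectors $u,v$ with $2k$ components, write
\[
\langle u,v\rangle=\sum_{n=1}^k\big(u^{2n-1}v^{2n}-u^{2n}v^{2n-1}\big)=u_Av^A ,
\]
where the last equality defines lower indices. For vectors of forms the products are wedge products. If $u_A=-\partial_Af$ and $v_A=-\partial_Ag$, then $u^A=\{f,y^A\}$ and $\langle u,v\rangle=\{f,g\}$.

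There is a unique vector series $w=O(\lambda^{-1})$ with
\begin{equation}\label{eq:w}
w_A+\partial_AS+\tfrac12\langle w,\partial_Aw\rangle=0,\qquad A=1,\dots,2k,
\end{equation}
since this is a recursion for its coefficients. They are polynomials in the $y$-derivatives of the $S_r$. Define
\begin{equation}\label{eq:theta}
\begin{gathered}
W=Z+w,\qquad \Omega=\tfrac12\langle\dd W,\dd W\rangle,\\
\theta=\tfrac12\langle Z,\dd Z\rangle+\dd S+\langle w,\dd Z\rangle+\tfrac12\langle w,\dd w\rangle,\qquad\alpha=\theta_- .
\end{gathered}
\end{equation}
For arbitrary $S$ we have
\begin{equation}\label{eq:ids}
\dd\theta=\Omega,\qquad\dd\alpha=\Omega_-,\qquad\Omega^{k+1}=0,\qquad\alpha(\partial_A)=0,\qquad\dd\alpha(\partial_A,\partial_B)=0 .
\end{equation}
The third identity holds because $\Omega$ is built from $2k$ one-forms. The fourth is \eqref{eq:w}, and it implies the fifth. We introduce the $(2k+2)$-form
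\begin{equation}\label{eq:LHK}
\LL=-\frac{2}{(k+2)\,k!}\,\Res\int_0^1\theta\wedge\alpha\wedge(\Omega-\tau\,\dd\alpha)^k\,\dd\tau .
\end{equation}

\begin{theorem}\label{thm:HK}
With $\alpha$ given by \eqref{eq:theta}, statements (a), (b) and (c) of Theorem \ref{thm:YM} hold for the form \eqref{eq:LHK} in the hyper-K\"ahler case. In particular, for $k\geq2$ and $m=1$, the second heavenly potentials of hyper-K\"ahler metrics in dimension $4k$ are exactly the leading coefficients $S_1$ of the critical points of $\LL$.
\end{theorem}

\begin{proof}
It is shown in Appendix \ref{ap:d} that, for arbitrary $S$,
\begin{equation}\label{eq:dLHK}
\dd\LL=\Res\sum_{p=1}^{k+1}\frac{2(-1)^{p-1}}{(p+1)!\,(k+1-p)!}\;\alpha\wedge(\dd\alpha)^p\wedge\Omega^{k+1-p}.
\end{equation}
This is at least quadratic in $\alpha$, which proves (a). The series $\alpha$ and $\Omega$ have weight zero and do not contain the coordinates explicitly. So closure at critical points follows from Euler's identity, as before.\\

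\noindent For the rest of (b), let $S$ be critical with $\alpha=O(\lambda^{-r})$ on $U$, where $1\leq r\leq m$. It suffices to derive \eqref{eq:key}. Use the variation \eqref{eq:var} with $X=1$ and $l=m-r+1$. Since \eqref{eq:w} involves only $y$-derivatives,
\[
\delta w=(t-t_0)\,v,\qquad v_A=-\lambda^{-l}\big(\delta_A^B+O(\lambda^{-1})\big).
\]
At the point $x_0$ we therefore have
\begin{equation}\label{eq:vars}
\delta\alpha=\tfrac12\langle w,v\rangle\,\dd t=O(\lambda^{-l-1})\,\dd t,\qquad
\delta\Omega=\dd t\wedge v_A\,\dd W^A,\qquad\delta(\dd\alpha)=(\delta\Omega)_- .
\end{equation}
Evaluate the variation of \eqref{eq:dLHK} at $x_0$ on the vectors $\partial_t,T,T',\partial_1,\dots,\partial_{2k}$, where $T$ and $T'$ are the coordinate vectors of two other times. In a non-zero term, the varied factor must take the argument $\partial_t$, by \eqref{eq:vars}. By \eqref{eq:ids}, each unvaried factor $\alpha$ or $\dd\alpha$ must take at least one of $T$ and $T'$, and it is $O(\lambda^{-r})$. Also $\dd W(\partial_A)=O(1)$, while $\dd W(T)$ and $\dd W(T')$ are $O(\lambda^m)$. There are three kinds of terms.

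\begin{enumerate}
\item The varied factor is $\alpha$. There is at least one factor $\dd\alpha$, so at most one of $T$ and $T'$ is left for the factors $\Omega$. The order in $\lambda$ is at most $-l-1-r+m=-2$, and there is no residue.

\item The varied factor is an $\Omega$, or it is a $\dd\alpha$ and $p\geq2$. Then two unvaried factors $\alpha$ and $\dd\alpha$ use up $T$ and $T'$, and all other factors are $O(1)$. The order is at most $-2r$, and again there is no residue.

\item The varied factor is $\dd\alpha$ and $p=1$. Varying $\Omega^{k+1}=0$ gives $\delta\Omega\wedge\Omega^k=0$, so this term is
\[
\frac1{k!}\,\alpha\wedge(\delta\Omega)_-\wedge\Omega^k=-\frac1{k!}\,\alpha\wedge(\delta\Omega)_+\wedge\Omega^k .
\]
Here $-(\delta\Omega)_+=\lambda^{r-1}\dd t\wedge\dd x^{B,m}+O(\lambda^{r-2})$ contains only differentials of times, as does $\alpha$. The value of $\Omega^k/k!$ on $\partial_1,\dots,\partial_{2k}$ is $1+O(\lambda^{-1})$. So the residue is $(\alpha_r\wedge\dd t\wedge\dd x^{B,m})(\partial_t,T,T')$.
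\end{enumerate}
Thus \eqref{eq:EL} implies \eqref{eq:key}, and (b) follows.\\

\noindent For (c), note from \eqref{eq:theta} that
\begin{equation}\label{eq:alpha1}
\alpha_1(\partial_{A,i})=\partial_{A,i}S_1+(w_A)_{i+1},\qquad0\leq i\leq m,
\end{equation}
and
\begin{equation}\label{eq:Omega2}
\Omega_2(\partial_{A,i},\partial_{B,j})=\partial_{A,i}(w_B)_{j+2}-\partial_{B,j}(w_A)_{i+2}+\langle\partial_{A,i}w,\partial_{B,j}w\rangle_2 .
\end{equation}
Let $S$ be critical and put $\Phi=S_1$. Then $(w_A)_{i+1}=-\partial_{A,i}\Phi$ for $i\leq m$, by (b) and \eqref{eq:alpha1}. The left side of \eqref{eq:Omega2} equals $\dd\alpha_2(\partial_{A,i},\partial_{B,j})$, and it vanishes for $i,j\leq m-1$. This follows from \eqref{eq:ids} if $m=1$, and from (b) if $m\geq2$. Substitution in \eqref{eq:Omega2} gives \eqref{eq:H}.

Conversely, let $\Phi$ solve \eqref{eq:H}, and take $f$ from Lemma \ref{lem:dress}. Define $W^A=e^{\ad f}Z^A$, where $\ad f=\{f,\cdot\}$, and put $w=W-Z$ and $\Omega=\frac12\langle\dd W,\dd W\rangle$. Since $\{f,Z^A\}=\{f,y^A\}$, we have $w_A=-J[f](\partial_A)$. So \eqref{eq:shift} gives
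\begin{equation}\label{eq:wPhi}
(w_A)_{i+1}=-\partial_{A,i}\Phi,\qquad0\leq i\leq m .
\end{equation}
The map $e^{\ad f}$ preserves the Poisson bracket, so $\{W^A,W^B\}=\{y^A,y^B\}$. The matrix $(\partial_AW^B)$ is therefore symplectic, and $\Omega(\partial_A,\partial_B)$ is a constant independent of $\lambda$. Next, $D_{A,i}Z^B=0$, so by the lemma the vector fields
\[
\partial_{A,i+1}-\lambda\partial_{A,i}+\{\partial_{A,i}\Phi,\cdot\}
\]
annihilate $W$, and hence lie in the kernel of $\Omega$. By induction on $i$, each $\partial_{A,i}$ is congruent modulo this kernel to a combination of the $\partial_B$ with coefficients polynomial in $\lambda$. Consequently $\Omega_-=0$.

It follows that the 1-form $\big(\langle w,\dd Z\rangle+\frac12\langle w,\dd w\rangle\big)_-$ is closed. Write it as $-\dd S$. By \eqref{eq:wPhi} we can take $S_1=\Phi$. Evaluation on $\partial_A$ shows that $w$ is the solution of \eqref{eq:w} for this $S$. Hence $\alpha=0$, and $S$ is critical by (a).
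\end{proof}

\begin{remark}
In both cases, $\dd\LL$ for a given $m$ is obtained from $\dd\LL$ for $m+1$ by holding the $x^{A,m+1}$ constant. For fields that depend on all $x^{A,i}$ with $i\geq0$, statements (a) and (b) show that criticality for every $m$ is equivalent to $\alpha=0$. In the Yang--Mills case the variational equations of the full hierarchy are therefore exactly its linear problem.
\end{remark}

\section{The Symplectic Pairing}

\subsection{The Four-Dimensional Lagrangians}

We first compute one component of \eqref{eq:LYM}. Put $t=x^{1,1}$, $z=x^{2,1}$ and $\Phi=S_1$. Let $\Pi_0$ be the coordinate plane of $t,z,y^1,\dots,y^q$, with volume form $\nu=\dd t\wedge\dd z\wedge\dd y^1\wedge\dots\wedge\dd y^q$. On $\Pi_0$,
\[
a=-\partial_1\Phi\,\dd t-\partial_2\Phi\,\dd z,\qquad
\alpha_1=\big(\partial_t\Phi-J_2(\partial_1)\big)\dd t+\big(\partial_z\Phi-J_2(\partial_2)\big)\dd z ,
\]
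where $J_2=\dd S_2+\frac12[\Phi,\dd\Phi]$. By \eqref{eq:split}, the first term of \eqref{eq:LYM} restricts to $\tr(\alpha_1\wedge a)\wedge\dd y^1\wedge\dots\wedge\dd y^q$. For the second term, $\Gamma=\frac13\lambda^{-3}\tr(\Phi\,\dd\Phi\wedge\dd\Phi)+O(\lambda^{-4})$, and the restriction of $\Sigma$ has degree two in $\lambda$. So $\Res(\Gamma\wedge\Sigma)$ restricts to $\frac13\tr(\Phi[\partial_1\Phi,\partial_2\Phi])\,\nu$. The terms containing $S_2$ form a Jacobian, and we obtain
\begin{equation}\label{eq:LP}
\LL|_{\Pi_0}=\tr\Big(\partial_z\Phi\,\partial_1\Phi-\partial_t\Phi\,\partial_2\Phi+\tfrac23\,\Phi[\partial_1\Phi,\partial_2\Phi]\Big)\,\nu+\text{an exact form}.
\end{equation}
For $q=2$ this is the Lagrangian of Leznov, Mukhtarov and Parkes \cite{LM,Parkes}.

\subsection{Non-Triviality and Minimality of the Degree}

Let $I$ be the differential ideal generated by the components of $\alpha$, in the algebra of polynomials in the coordinates and the jet variables. Call a form $\MM$ of degree $p$, with $1\leq p<N$, \textbf{variational} for the hierarchy if the coefficients of $\delta\dd\MM$ lie in $I$. Both forms $\LL$ are variational, by \eqref{eq:dLYM} and \eqref{eq:dLHK}. Call $\MM$ \textbf{trivial} if it is the sum of an exact form and a form with coefficients in $I^2$, both polynomial. Trivial forms are variational for any system of equations, so we must show that $\LL$ is not one of them. We do this with a version of the covariant symplectic form of \cite{CW}.

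Let $b$ be the symmetric bilinear form for which $b(S,S)$ is the part of $\MM$ that is quadratic in the fields. We extend it bilinearly to complex fields. In both cases, the linearization of $\alpha=0$ at $S=0$ is
\begin{equation}\label{eq:lin}
\partial_{A,i}u_r=\partial_Au_{r+i}.
\end{equation}
It is solved on $\R^N$ by the wave packets
\begin{equation}\label{eq:packet}
u_r(x)=\int f(\xi,\mu)\,\mu^{r-1}e^{\mathrm i\kappa(x)}\,\dd\xi\,\dd\mu,\qquad\kappa(x)=\sum_{i=0}^m\mu^i\xi_Ax^{A,i},
\end{equation}
where $f$ is any smooth, compactly supported function of the $q+1$ real variables $(\xi,\mu)$. In the Yang--Mills case $f$ takes values in $\mathfrak g\otimes\mathbb C$.

Let $\Pi\subset\R^N$ be an oriented linear subspace of dimension $p$. Let $t$ be a linear function on $\R^N$ that is non-zero on $\Pi$, and put $V=\Pi\cap\ker t$. Call a packet \textbf{admissible} if, at all points of the support of $f$, the map $(\xi,\mu)\mapsto\kappa|_{\ker t}$ is an immersion and the map $(\xi,\mu)\mapsto\kappa|_V$ is a submersion. The push-forward of a smooth compactly supported density by a submersion is smooth and compactly supported. So an admissible packet and all its derivatives decrease rapidly along $V$, locally uniformly in the other directions.

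Finally, fix $\chi_1,\chi_2\in C_c^\infty(\R)$ such that $\chi_1'$ and $\chi_2'$ have disjoint supports and $\int\chi_1\chi_2'=1$. Smoothed indicator functions of $[0,2]$ and $[1,3]$ will do. For admissible packets $u$ and $v$, define
\begin{equation}\label{eq:P}
P_{\MM}(u,v)=\int_\Pi b\big(\chi_1(t)u,\chi_2(t)v\big).
\end{equation}

\begin{theorem}\label{thm:pairing}
Let $\MM$ be a variational form of degree $p$ for either hierarchy.
\begin{enumerate}
\item[(a)] If $\MM$ is trivial, then $P_{\MM}=0$ for all $\Pi$ and $t$.
\item[(b)] If $p<q+2$, then $P_{\MM}=0$ for all $\Pi$ and $t$.
\item[(c)] For each of the forms \eqref{eq:LYM} and \eqref{eq:LHK}, $P_{\LL}\neq0$ when $\Pi=\Pi_0$ and $t=x^{1,1}$.
\end{enumerate}
Hence $\LL$ is non-trivial, and $q+2$ is the least degree of a variational form with non-zero pairing.
\end{theorem}

\noindent The proof is given in Appendix \ref{ap:P}.

\begin{remark}
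The proof shows that $P_{\LL}(u,v)$ on $\Pi_0$ depends only on $u_1$ and $v_1$. The potential $\Phi$ is thus paired with itself, as it is for the Lagrangian \eqref{eq:LP}. In an action with multipliers, it would be paired with the multipliers instead.
\end{remark}

\section{Conclusion}

The generalized self-dual Yang--Mills hierarchies and the hyper-K\"ahler hierarchies have non-trivial Lagrangian multiforms, whose degrees range over all $d\geq4$. The degree $q+2$ is unchanged when flows are added. It exceeds by one the number of variables of the free function in \eqref{eq:packet}, just as the dimension of space-time does for an ordinary field theory. The results are local, and they describe Riemannian metrics through their complexifications. It would be of interest to find a version of \eqref{eq:LHK} that is manifestly real in Riemannian signature, and an analogue for quaternion-K\"ahler metrics.

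\appendix

\section{Proof of Formulas \eqref{eq:dLYM} and \eqref{eq:dLHK}}\label{ap:d}

Wedge signs are omitted in this appendix.\\

\noindent We begin with the Yang--Mills case. The forms $J^\tau=J[\tau S]$ satisfy $\dd J^\tau=J^\tau J^\tau$ and $\partial_\tau J^\tau=\dd S+[S,J^\tau]$. By cyclicity of the trace,
\[
\partial_\tau\,\tfrac13\tr(J^\tau J^\tau J^\tau)=\tr(\dd S\,J^\tau J^\tau)=\dd\tr(S\,J^\tau J^\tau),
\]
so that $\dd\Gamma=\frac13\tr J^3$. Write $\equiv$ for equality modulo the ideal generated by the $\dd Z^A$. This ideal is closed under $\dd$ and is annihilated by $\Sigma$. From \eqref{eq:split} we have $a\equiv J-\alpha$ and $\dd a\equiv J^2-\dd\alpha$. Therefore
\begin{align*}
\dd\tr(Ja)&=\tr(J^2a-J\,\dd a)\equiv\tr(J^2a-\alpha\,\dd a-a\,\dd a)\\
&\equiv\tr(J^3-2J^2\alpha+\alpha\,\dd\alpha-a\,\dd a),\\
\tr a^3&\equiv\tr(J^3-3J^2\alpha+3J\alpha^2-\alpha^3).
\end{align*}
Eliminating $\tr(J^2\alpha)$ gives
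\[
\dd\big(\tr(Ja)-\Gamma\big)\equiv\tr\big(\alpha\,\dd\alpha-2J\alpha^2+\tfrac23\alpha^3\big)-\tr\big(a\,\dd a-\tfrac23a^3\big).
\]
Multiply by $\Sigma$ and take the residue. The last term drops out, since $a$ and $\Sigma$ are polynomial in $\lambda$. This proves \eqref{eq:dLYM}.\\

\noindent In the hyper-K\"ahler case, put $\vartheta=\theta-\tau\alpha$ and $\omega=\dd\vartheta=\Omega-\tau\,\dd\alpha$. Since $\vartheta\alpha=\theta\alpha$,
\begin{align*}
\dd(\theta\,\alpha\,\omega^k)&=\alpha\,\omega^{k+1}-\vartheta\,\dd\alpha\,\omega^k,\\
\partial_\tau(\vartheta\,\omega^{k+1})&=-\alpha\,\omega^{k+1}-(k+1)\,\vartheta\,\dd\alpha\,\omega^k .
\end{align*}
Hence
\[
(k+1)\,\dd(\theta\,\alpha\,\omega^k)=(k+2)\,\alpha\,\omega^{k+1}+\partial_\tau(\vartheta\,\omega^{k+1}).
\]
At $\tau=0$ the form $\vartheta\,\omega^{k+1}$ vanishes, because $\Omega^{k+1}=0$. At $\tau=1$ it equals $\theta_+(\dd\theta_+)^{k+1}$, which is polynomial in $\lambda$ and has no residue. Integration over $\tau$ gives
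\[
\dd\LL=-\frac{2}{(k+1)!}\,\Res\int_0^1\alpha\,(\Omega-\tau\,\dd\alpha)^{k+1}\,\dd\tau .
\]
Expanding the power and using $\Omega^{k+1}=0$ once more, we obtain \eqref{eq:dLHK}.

\section{Proof of Theorem \ref{thm:pairing}}\label{ap:P}

Near any point, one of $\chi_1(t)$ and $\chi_2(t)$ is constant. So near any point, at least one of the fields $\chi_1u$ and $\chi_2v$ solves \eqref{eq:lin}. We use this in (a) and (b).\\

\noindent (a) An exact form contributes nothing to \eqref{eq:P}. This follows from Stokes' theorem, since its coefficients are polynomial, while the fields are compactly supported in $t$ and decrease rapidly along $V$. Now $\alpha$ vanishes at $S=0$. So the quadratic part of an element of $I^2$ is a sum of products of two derivatives of the equations \eqref{eq:lin}, with polynomial coefficients. Its polarization vanishes identically on the pair $(\chi_1u,\chi_2v)$.\\

\noindent (b) Take the part linear in the fields of the condition that $\delta\dd\MM$ has coefficients in $I$. It shows that $\dd b(\cdot,\cdot)$ vanishes wherever one of the two arguments locally solves \eqref{eq:lin}. Hence $\beta=b(\chi_1u,\chi_2v)$ is a closed form on $\R^N$.

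By linearity and a partition of unity, we may assume that the amplitude $f$ of $u$ has small support. The map $\kappa|_{\ker t}$ has rank $q+1$, and $\kappa|_V$ has rank $p-1<q+1$. So there is a vector $n\in\ker t$, not in $V$, such that $\kappa|_{V\oplus\R n}$ is still a submersion on the support of $f$. Then $u$ and its derivatives decrease rapidly along $V\oplus\R n$, while $v$ and its derivatives are bounded. Stokes' theorem on $\Pi+[0,T]n$ gives
\[
P_{\MM}(u,v)=\int_{\Pi+Tn}\beta\qquad\text{for all }T>0 .
\]
The right side tends to zero as $T\to\infty$.\\

\noindent (c) Consider first the Yang--Mills case. Here $V$ is spanned by $\partial_z,\partial_1,\dots,\partial_q$, and $\kappa|_V$ is the map $(\xi,\mu)\mapsto(\mu\xi_2,\xi)$. This is a diffeomorphism of the region $\xi_2\neq0$, so every amplitude supported there is admissible. By \eqref{eq:LP} and integration by parts,
\[
P_{\LL}(u,v)=\int_{\Pi_0}\tr\Big(\chi_1u_1\,(\partial_t\partial_2-\partial_z\partial_1)(\chi_2v_1)\Big)\,\nu
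=\int_{\Pi_0}\chi_1\chi_2'\,\tr(u_1\,\partial_2v_1)\,\nu ,
\]
because $(\partial_t\partial_2-\partial_z\partial_1)v_1=0$ by \eqref{eq:lin}.

Let $\varphi$ be a scalar packet with non-zero amplitude supported in $\xi_2\neq0$. Its complex conjugate is a packet of the same kind. Choose $X,Y\in\mathfrak g$ with $\tr(XY)=1$, and put $u=X\,\partial_2\bar\varphi$ and $v=Y\varphi$. By Plancherel's theorem, the integral of $|\partial_2\varphi_1|^2$ over a slice $t=\mathrm{const}$ of $\Pi_0$ is positive and independent of $t$. Since $\int\chi_1\chi_2'=1$, this integral equals $P_{\LL}(u,v)$.

In the hyper-K\"ahler case, the linear part of $\alpha$ is $(\dd S-\partial_AS\,\dd Z^A)_-$, and $\Omega^k/k!=\Sigma$ at $S=0$. So the quadratic part of \eqref{eq:dLHK} coincides with \eqref{eq:dLYM} for the abelian algebra $\mathfrak g=\R$. The quadratic parts of the two forms $\LL$ thus differ by a form of degree $q+2<N$ that is closed for all fields. By the Poincar\'e lemma for the total exterior derivative \cite[\S5.4]{Olver}, a form of degree less than $N$ with this property is exact, and the homotopy formula gives a primitive with polynomial coefficients. By (a) the two pairings agree, and the result follows from the Yang--Mills case. \qed

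\end{document}
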